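\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\iHom}{\underline{Hom}}

\begin{document}

\title{On the exponential property of dendroidal inner Kan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moerdijk and Weiss asserted that the internal Hom from a normal dendroidal set to an inner Kan complex is an inner Kan complex. We show that this fails in the presence of nullary operations, and give a short proof of the corrected theorem, which concerns open or linear trees. The proof uses no shuffles: it pairs off the faces of a tensor product of two trees by an explicit rule. For strict inner Kan complexes we prove the statement as originally given.
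\end{abstract}
\maketitle

\section{Introduction}

This paper is about the main theorem of \cite{MW09}, where Moerdijk and Weiss extended the theory of inner Kan complexes from simplicial to dendroidal sets. Our goal is to give a short proof of that theorem, in the generality in which it is valid.

A basic result of Joyal says that the simplicial set of maps into a quasi-category is a quasi-category. Theorem 9.1 of \cite{MW09} is the dendroidal analogue: if $X$ is normal and $K$ is a (strict) inner Kan complex, then $\iHom(X,K)$ is a (strict) inner Kan complex. The strict half is true, even without normality (Theorem \ref{strict} below). \emph{The other half is false as printed.} Cisinski and Moerdijk found that the pushout-product of two boundary inclusions need not be a monomorphism when the trees have stumps, that is, vertices of valence zero (see \cite{CMnote} and the erratum to \cite{CM11}). Since then the result has been used under the hypothesis that both trees are open or that one is linear. We will see that the conclusion itself fails, and not just its proof, already when $X$ is represented by a stump.

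We prove the corrected statement in full (Theorem \ref{main} below). For normal $X$ and inner Kan $K$, every inner horn $\Lambda^e[S]\to\iHom(X,K)$ has a filler, provided that $X$ and $S$ are both open or that one of them is linear. In Section \ref{counter} we show that neither of the two openness conditions can be dropped.

The earlier proofs known to us all write $\Omega[S]\otimes\Omega[T]$ as a union of shuffles, order these by percolation, and then filter the faces of each shuffle. In \cite{MW09} this takes several nested inductions. The argument was reorganized by Pereira \cite{Per}, by Bonventre and Pereira through their characteristic edge lemma \cite{BP}, and by Ba\v{s}i\'c through his canonical extensions \cite{Bas}; see \cite{HM} for a textbook account. Here there are no shuffles. A face of $\Omega[S]\otimes\Omega[T]$ is a family of pairs of edges, any two of which are nested or disjoint. Given a face that has to be attached, we take a lowest $x$ such that it contains a pair $(a,x)$ with $a$ strictly above $e$, and we insert or delete the pair $(e,x)$. This groups the faces in twos, and each couple is attached along one inner horn. (If $e$ carries a stump, the rule is turned upside down.) The same description of faces quickly gives the monomorphism statement of \cite{CMnote}, so we do not need to quote it.

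Several ingredients have earlier sources. For two simplices, our rule is the pairing used by Moss \cite[Section 2]{Moss}, a form of discrete Morse theory. The pair $(e,x)$ does the job of the characteristic edges of \cite{MW09,Per}, but it is read off from the face alone. Trees are treated as posets with marked leaves in \cite{Bas}, and order-theoretic descriptions of their tensor product occur in \cite{HoM} and \cite[Section 7]{Per}. The splitting step in Lemma \ref{tensor} is the familiar argument that a dyadic tiling of a square splits along a bisector (see \cite{JRS}).

\section{The tensor product of two trees}

Our notation is that of \cite{MW07,MW09}. In particular, the tensor product of dendroidal sets preserves colimits in each variable, and
\[
\Omega[S]\otimes\Omega[T]=N_d(\Omega(S)\otimes_{BV}\Omega(T)).
\]
A map is \emph{anodyne} if it lies in the closure of the inner horn inclusions under pushouts, transfinite compositions and retracts. A tree is \emph{open} if it has no stumps, and \emph{linear} if all its vertices have valence one. A dendroidal set is open, or linear, if the shapes of all its dendrices are. It is \emph{normal} if no non-degenerate dendrex is fixed by a non-trivial automorphism of its shape.

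We use the following standard facts. Every arrow of $\Omega$ is a composition of degeneracies, an isomorphism and elementary faces; the nerve $N_d$ is fully faithful; and the tensor product $\otimes_{BV}$ of operads is closed \cite{MW07}. Every normal dendroidal set is obtained from the empty one by a transfinite composition of pushouts of boundary inclusions $\partial\Omega[T]\to\Omega[T]$ \cite[Proposition 1.4]{CM11}.

By a \emph{marked poset} we mean a finite poset in which some of the maximal elements are designated as \emph{leaves}. The words ``above'' and ``below'' allow equality. Two elements \emph{meet} if they have a common upper bound, and are \emph{disjoint} otherwise. We identify a tree with the marked poset of its edges, the root being the least element. Two edges then meet iff they are comparable, and the maximal edges which are not leaves are those carrying a stump.

The product $S\times T$ of two trees has the product order, and its leaves are the pairs of leaves. We call $a$ the \emph{$S$-colour} and $x$ the \emph{$T$-colour} of $(a,x)$. Note that $(a,x)$ meets $(b,y)$ iff $a$ is comparable with $b$ and $x$ with $y$.

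\begin{defn}
Let $P$ be a marked poset. A signature $(p_1,\dots,p_n;p)$ in $P$, with $n\ge0$, is a \emph{tiling} of $p$ if the $p_i$ are pairwise disjoint elements above $p$, and every leaf above $p$ lies above some $p_i$.
\end{defn}

Tilings are closed under substitution and permutation. So there is an operad $\mathcal O(P)$ with set of colours $P$, having one operation for each tiling and no others. We write $N(P)$ for its nerve.

\begin{lem}\label{tensor}
For any two trees, $\Omega(S)\otimes_{BV}\Omega(T)=\mathcal O(S\times T)$. Hence $\Omega[S]\otimes\Omega[T]=N(S\times T)$, and in particular $\Omega[S]=N(S)$.
\end{lem}

\begin{proof}
The tensor product is generated by the operations $v\otimes x$ and $a\otimes w$, for vertices $v,w$ and edges $a,x$. Their signatures are tilings, hence so is the signature of every operation. We must show that each tiling is the signature of exactly one operation. We first observe:

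$(*)$ Let $a$ be the output of a vertex $v$, and let $f$ be an operation with output $(a,x)$ and no input of $S$-colour $a$. Then $f=(v\otimes x)(f_1,\dots,f_k)$ for some $f_i$, up to a permutation of the inputs.

Indeed, $f$ is not an identity, so the only alternative is $f=(a\otimes w)(g_1,\dots,g_l)$, where $w$ is the vertex with output $x$. By downward induction on $x$, the assertion holds for each $g_j$, and the interchange law for $v$ and $w$ then gives it for $f$. This includes the cases $k=0$ and $l=0$.

Now take a tiling of $(a,x)$, and argue by downward induction on $(a,x)$. If $(a,x)$ is itself an input then it is the only one, and the identity is the only operation with this signature. Otherwise there cannot be both an input $(a,y)$ and an input $(b,x)$, since these would be distinct and both below $(b,y)$. Exchanging $S$ and $T$ if necessary, we may thus assume that no input has $S$-colour $a$, and that $a$ is not a leaf. (The latter is automatic if there are inputs; if there are none, $(a,x)$ is not a leaf.) Let $v$ be the vertex with output $a$, and $a_1,\dots,a_k$ its inputs. The tiling splits into tilings of $(a_1,x),\dots,(a_k,x)$, which by induction are the signatures of unique operations $f_1,\dots,f_k$. So $(v\otimes x)(f_1,\dots,f_k)$, suitably permuted, has the given signature, and by $(*)$ no other operation does.
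\end{proof}

\section{Faces}

A dendrex of $N(P)$ of shape $R$ is a function $f$ from the edges of $R$ to $P$ which sends each vertex to a tiling. Equivalently, $f$ preserves order and disjointness, and every leaf of $P$ above the image of the root lies above the image of a leaf of $R$. These conditions are clearly necessary. Conversely, suppose they hold, and let $q$ be a leaf of $P$ above $f(c)$, where $c$ is the output of a vertex $v$. Then $q\ge f(l)$ for a leaf $l$ of $R$. This $l$ is not disjoint from $c$, so it lies above an input $c'$ of $v$, and $q\ge f(c')$.

If $f$ identifies two edges, these are comparable, and the vertices between them are unary and are sent to identities. So the non-degenerate dendrices are the injective ones, and up to isomorphism they can be described as follows.

\begin{defn}
A \emph{face} of a marked poset $P$ is a subset $R$, with some of its maximal elements designated as leaves, such that
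\begin{enumerate}
\item[(F1)] $R$ has a least element, its root, and any two elements of $R$ which meet in $P$ are comparable;
\item[(F2)] every leaf of $P$ above the root of $R$ lies above a leaf of $R$.
\end{enumerate}
\end{defn}

A face $R$ is a tree, and defines a subobject $\Omega[R]\subseteq N(P)$. Each dendrex is a degeneracy of a unique face, and lies in a given subobject iff that face does.

When $P$ is a tree we recover its usual faces, of any codimension. If $c$ is an inner edge of a tree $R$, then every elementary face other than $R/c$ contains $c$, and the only faces outside $\Lambda^c[R]$ are $R$ and $R/c$. (A face with the root and leaves of $R$ arises by deleting inner edges, and any other face lies in an outer one.)

For faces $F$ of $S$ and $G$ of $T$, the dendroidal set $N(F\times G)$ is a subobject of $N(S\times T)$, since dendrices are determined by their colours. It contains a face $R$ iff
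\begin{equation}\label{member}
\begin{array}{c}
R\subseteq F\times G,\text{ and every leaf of }F\times G\\
\text{above the root of }R\text{ lies above a leaf of }R.
\end{array}
\end{equation}

\begin{lem}\label{support}
Suppose that $S$ and $T$ are both open, or that one of them is linear. For each face $R$ of $S\times T$ there is a least pair of faces $(F,G)$ such that $R$ lies in $N(F\times G)$.
\end{lem}

\begin{proof}
Let $F$ and $G$ be the sets of $S$-colours and $T$-colours of $R$. We will mark their leaves, by a rule referring only to $R$, so that they become faces satisfying \eqref{member}. This is enough. For if $R$ lies in $N(F'\times G')$, the same argument applies with $F',G'$ in place of $S,T$, because faces of open or linear trees are again such; and it shows that $F,G$ are faces of $F',G'$. Condition (F1) is clear. Note also that an edge of $R$ which meets a leaf of $R$ lies below that leaf.

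Suppose both trees are open, and mark all maximal elements of $F$ and $G$. Let $l$ be a leaf of $S$ above the root of $F$, and $a$ the largest element of $F$ below $l$. If $a$ is not maximal in $F$, there is $(b,y)\in R$ with $b>a$. Choose a leaf $m\ge y$ of $T$, and a leaf $(d,z)$ of $R$ below $(l,m)$. Then $d\le a<b$, so $(b,y)$ meets $(d,z)$ without lying below it, a contradiction. Thus $F$ satisfies (F2), and by symmetry so does $G$. Any leaf $(a,y)$ of $F\times G$ lies below a leaf of $S\times T$, hence meets a leaf $(d,z)$ of $R$. Since $a$ and $y$ are maximal in $F$ and $G$, we have $(d,z)\le(a,y)$, which gives \eqref{member}.

Suppose $T$ is linear. Mark the top element of $G$, and in $F$ mark the $S$-colours of the leaves of $R$. These are maximal in $F$, by the note above and because all $T$-colours are comparable. Now (F2) for $F$ follows from (F2) for $R$, while (F2) for $G$ and \eqref{member} are immediate.
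\end{proof}

The next lemma is due to Cisinski and Moerdijk \cite{CMnote}.

\begin{lem}\label{mono}
Let $S,T$ be as in Lemma \ref{support}, and let $U\subseteq\Omega[S]$ and $V\subseteq\Omega[T]$. Then $U\otimes V\to N(S\times T)$ is a monomorphism, and
\[
(U\otimes\Omega[T])\cap(\Omega[S]\otimes V)=U\otimes V.
\]
\end{lem}

\begin{proof}
Every dendrex of $U$ lies in a least face, so $U$ is the colimit of the $\Omega[F]$ over the poset of its faces; likewise for $V$. Hence $U\otimes V=\varinjlim N(F\times G)$. The fibre over a dendrex $\rho$ of $N(S\times T)$ is therefore the set of components of the poset of pairs $(F,G)$, with $F$ in $U$ and $G$ in $V$, for which $\rho$ lies in $N(F\times G)$. Let $(F_\rho,G_\rho)$ be the least pair given by Lemma \ref{support}. The fibre is a point if $F_\rho$ lies in $U$ and $G_\rho$ in $V$, and is empty otherwise. Both assertions follow.
\end{proof}

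\section{The exponential property}\label{exp}

We can now state the main result.

\begin{thm}\label{main}
Let $X$ be a normal dendroidal set and $e$ an inner edge of a tree $S$. Suppose that $X$ and $S$ are both open, or that one of them is linear. Then
\[
\Lambda^e[S]\otimes X\longrightarrow\Omega[S]\otimes X
\]
is anodyne. Consequently, if $K$ is an inner Kan complex, every map $\Lambda^e[S]\to\iHom(X,K)$ extends to $\Omega[S]$.
\end{thm}

Thus $\iHom(i_!M,K)$ is an inner Kan complex for every simplicial set $M$, and $i^*\iHom(X,K)$ is a quasi-category for every normal $X$. Moreover, the statement of \cite{MW09} holds word for word in the category of open dendroidal sets. The theorem rests on the following proposition, in which both trees may have stumps.

\begin{prop}\label{key}
Let $S$ and $T$ be trees and $e$ an inner edge of $S$. Let $A\subseteq N(S\times T)$ be the union of the images of $\Lambda^e[S]\otimes\Omega[T]$ and $\Omega[S]\otimes\partial\Omega[T]$. If $e$ does not carry a stump, or if $T$ is linear, then $A\to N(S\times T)$ is a finite composition of pushouts of inner horn inclusions.
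\end{prop}

\begin{proof}
(of Theorem \ref{main} from Proposition \ref{key}) Consider the maps $Y\to Y'$ for which
\[
\Lambda^e[S]\otimes Y'\amalg_{\Lambda^e[S]\otimes Y}\Omega[S]\otimes Y\longrightarrow\Omega[S]\otimes Y'
\]
is anodyne. They form a class closed under pushouts and transfinite compositions. To see that it contains $\emptyset\to X$, it is enough to treat $\partial\Omega[T]\to\Omega[T]$, where $T$ is the shape of a dendrex of $X$. Then $S$ and $T$ are both open or one is linear, so Lemma \ref{mono} identifies the displayed map with $A\to N(S\times T)$. Since $S$ is open or $T$ is linear, Proposition \ref{key} applies. The last assertion follows by adjunction.
\end{proof}

\begin{rem}
The same proof shows that the pushout-product of $\Lambda^e[S]\to\Omega[S]$ with any normal monomorphism $Y\to X$ is anodyne, if $X$ and $S$ are both open or one is linear.
\end{rem}

It remains to prove Proposition \ref{key}. The subobject $A$ is the union of the $N(F\times T)$, for the elementary faces $F\ne S/e$ of $S$, and the $N(S\times G)$, for the elementary faces $G$ of $T$. Call a face $R$ of $S\times T$ \emph{new} if it is not in $A$. A new face does not lie in $N(F\times T)$ for any face $F$ other than $S$ and $S/e$. In particular, the $S$-colour $s$ of its root is the root of $S$, as one sees by taking for $F$ the part of $S$ above $s$.

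We fix a set $Z$ of edges of $S$ and a linear order $\preceq$ on the edges of $T$.

\smallskip
\emph{Case 1: $e$ does not carry a stump.} Let $Z=\{a\mid a>e\}$, and let $\preceq$ be any linear order such that $y\ge x$ implies $y\preceq x$.

\emph{Case 2: $e$ carries a stump and $T$ is linear.} Let $Z=\{a\mid a<e\}$, and let $\preceq$ be the order $\le$ of $T$.
\smallskip

Every new face $R$ has an edge with $S$-colour in $Z$. In Case 2 the root is one. In Case 1, suppose there is none. Let $F$ be the face $S\setminus Z$, in which $e$ is a leaf if $S$ has a leaf $l>e$, and carries a stump otherwise. A leaf of $R$ below $(l,m)$ has $S$-colour at most $e$, hence lies below $(e,m)$. So $R$ lies in $N(F\times T)$ by \eqref{member}, and is not new.

For a new face $R$ we can therefore define
\[
x(R)=\max\nolimits_{\preceq}\{x\mid (a,x)\in R\text{ for some }a\in Z\},\qquad c(R)=(e,x(R)).
\]

\begin{lem}\label{pair}
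Let $R$ be new and $c=c(R)$. Then $R^+=R\cup\{c\}$ and $R^-=R\setminus\{c\}$, with the leaves of $R$, are new faces. The edge $c$ is inner in $R^+$, and $R^-=R^+/c$. Moreover $c(R^+)=c(R^-)=c$.
\end{lem}

\begin{proof}
Write $x=x(R)$, and choose $(a,x)\in R$ with $a\in Z$. The element $c=(e,x)$ is strictly above the root of $R$. To see that $R^+$ is a face with $c$ as an inner edge, we check that $c$ is comparable with each edge $(b,y)$ of $R$ which it meets, and that no leaf of $R$ lies below $c$. Here $b$ is comparable with $e$ and $y$ with $x$, so we may assume $b\ne e$.

In Case 1, if $b>e$ then $y\ge x$ by the choice of $x$, so $(b,y)\ge c$. If $b<e$ then $(b,y)$ meets $(a,x)$, hence lies below it by (F1); so $y\le x$ and $(b,y)\le c$. No leaf of $R$ lies below $c$, because $c<(a,x)\in R$.

In Case 2 we have $b<e$, so $y\le x$ by the choice of $x$, and $(b,y)\le c$. Let $m$ be the leaf of $T$, and let $F$ be the face of $S$ obtained by removing the stump on $e$. The only leaf of $F\times T$ which is not a leaf of $S\times T$ is $(e,m)$. As $R$ does not lie in $N(F\times T)$, no leaf of $R$ lies below $(e,m)$, and so none lies below $c$.

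Now let $N(F\times G)$ be one of the pieces in the above description of $A$. Then $e\in F$. So if $F\times G$ contains the edge $(a,x)$ of $R^-$, it also contains $(e,x)$. Since $R^+$ and $R^-$ have the same root and leaves, \eqref{member} shows that this piece contains both or neither. One of them is $R$, so both are new. The last assertion holds because $e\notin Z$.
\end{proof}

\begin{proof}
(of Proposition \ref{key}) By the lemma, the new faces fall into disjoint pairs $\{R^+,R^-\}$. List the faces $R^+$ as $R_1,\dots,R_n$, by increasing $x(R^+)$ in the order $\preceq$, and for equal values by increasing number of vertices. Put
\[
A_k=A\cup\Omega[R_1]\cup\dots\cup\Omega[R_k],
\]
so that $A_0=A$ and $A_n=N(S\times T)$. We show by induction that the new faces in $A_k$ are exactly the $R_j$ and $R_j^-$ with $j\le k$, and that for $c=c(R_k)$ the square
\[
\xymatrix{\Lambda^{c}[R_k]\ar[r]\ar[d] & A_{k-1}\ar[d]\\
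\Omega[R_k]\ar[r] & A_k}
\]
is a pushout.

Let $Q$ be an elementary face of $R_k$ other than $R_k/c$; it contains $c$. If $Q$ is not new, it lies in $A$. If it is new, then $x(Q)\preceq x(R_k)$, since its edges are edges of $R_k$. If this inequality is strict, $Q^+$ precedes $R_k$ in the list. If not, then $c(Q)=c$, so $Q^+=Q$ has fewer vertices than $R_k$ and again precedes it. In all cases $Q$ lies in $A_{k-1}$. The two faces of $R_k$ outside the horn are $R_k$ and $R_k^-$, and by induction neither lies in $A_{k-1}$. Hence $A_{k-1}\cap\Omega[R_k]=\Lambda^c[R_k]$, which gives both claims.
\end{proof}

\begin{example}
Let $S$ and $T$ be the linear trees $r<e<l$ and $0<1$, and write $a_x$ for $(a,x)$. There are eight new faces. With the edges $c(R_k)$ underlined, the list $R_1,\dots,R_4$ is
\[
(r_0,\underline{e_1},l_1),\quad(r_0,e_0,\underline{e_1},l_1),\quad(r_0,r_1,\underline{e_1},l_1),\quad(r_0,\underline{e_0},l_0,l_1).
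\]
\end{example}

\section{Strict inner Kan complexes}

When the fillers in $K$ are unique, no hypothesis on $X$ or on the horns is needed.

\begin{thm}\label{strict}
If $K$ is a strict inner Kan complex, then so is $\iHom(X,K)$, for every dendroidal set $X$.
\end{thm}

This is a formal consequence of the nerve theorem of \cite[Sections 5 and 6]{MW09}. For completeness we include a proof of the latter, by way of the Segal cores of \cite{CM13}.

\begin{lem}\label{nerve}
A dendroidal set is a strict inner Kan complex iff it is the nerve of an operad.
\end{lem}

\begin{proof}
For a tree $R$, let $Sc[R]\subseteq\Omega[R]$ be the union of its edges and of the corollas at its vertices. Each face $Q$ of $R$ arises by deleting inner edges from a unique subtree $\bar Q$, and lies outside $Sc[R]$ iff $\bar Q$ has an inner edge. Given an inner edge $c$ of $R$, choose an inner edge $c_U$ in each subtree $U$ that has one, with $c_R=c$. Pair the faces outside $Sc[R]$ by inserting or deleting $c_{\bar Q}$, and list those containing $c_{\bar Q}$ by the size of $\bar Q$, then by the size of $Q$. An outer face of $Q$ has a smaller $\bar Q$. An inner face other than $Q/c_{\bar Q}$ has the same $\bar Q$, contains $c_{\bar Q}$, and is smaller than $Q$. So, as in Section \ref{exp}, each $Q$ is attached along its horn at $c_{\bar Q}$, the last one being $R$. Thus $Sc[R]\to\Lambda^c[R]$ is a composition of pushouts of inner horn inclusions of smaller trees. By induction on the size of trees, $K$ is a strict inner Kan complex iff
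\[
K_R\longrightarrow Hom(Sc[R],K)
\]
is bijective for all $R$.

Nerves have this property, as $\Omega(R)$ is free on the vertices of $R$. Conversely, if $K$ has it, define an operad $\mathcal K$ with colours $K_\eta$ and $n$-ary operations $K_{C_n}$. The symmetric groups act through the automorphisms of the corollas $C_n$, the units are the degeneracies of the colours, and $f\circ_i g$ is the inner face of the unique dendrex with two vertices $f$ and $g$. The unit laws are witnessed by degenerate dendrices, equivariance by isomorphisms of trees with two vertices, and associativity by dendrices with three vertices. The bijections $K_R\cong Hom(Sc[R],K)\cong N_d(\mathcal K)_R$ commute with isomorphisms, degeneracies and outer faces by construction, and with inner faces by the definition of $\circ_i$. So $K\cong N_d(\mathcal K)$.
\end{proof}

\begin{proof}
(of Theorem \ref{strict}) Write $K=N_d(\mathcal K)$. Since $N_d$ is fully faithful and $\otimes_{BV}$ is closed, we have, naturally in $S$,
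\[
\iHom(\Omega[T],K)_S=Hom(\Omega(S)\otimes_{BV}\Omega(T),\mathcal K)=N_d(\iHom(\Omega(T),\mathcal K))_S.
\]
So $\iHom(\Omega[T],K)$ is a nerve, hence a strict inner Kan complex. For general $X$, the dendroidal set $\iHom(X,K)$ is a limit of these, and unique fillers are inherited by limits.
\end{proof}

\section{Two counterexamples}\label{counter}

In this section we show that in Theorem \ref{main} it is not enough for just one of $S$ and $X$ to be open. Given $S$, $e$ and $X$, consider the map
\[
j:U=\Lambda^e[S]\otimes X\longrightarrow\Omega[S]\otimes X.
\]
By the small object argument, $U$ embeds in an inner Kan complex $K$ obtained from it by attaching trees along inner horns. Automorphisms of trees act freely on the dendrices of $K$ outside $U$, because they act freely on the dendrices of representables. The inclusion $U\subseteq K$ is adjoint to a horn
\[
h:\Lambda^e[S]\longrightarrow\iHom(X,K),
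\]
and a filler for $h$ is a map $\varphi:\Omega[S]\otimes X\to K$ such that $\varphi j$ is the inclusion. Note that $(Y\otimes X)_\eta=Y_\eta\times X_\eta$, as this holds for representables. So we can still speak of $S$-colours, and $j$ is bijective on colours.

The first example uses the failure of injectivity found in \cite{CMnote}. For $X=\Omega[C_0]$, which is normal, it contradicts the non-strict half of \cite[Theorem 9.1]{MW09}.

\begin{prop}
Let $S$ be the open tree with five edges, ordered by $r<e<l$ and $r<g<m$. If $X$ is not open, then $h$ has no filler.
\end{prop}

\begin{proof}
It suffices to show that $j$ is not a monomorphism. Choose a map $\Omega[C_0]\to X$. For any face $F$ of $S$ containing $r$ and $l$, the marked poset $F\times C_0$ is a copy of $F$ without leaves. So $(l;r)$ is a tiling in it, and defines a unary dendrex $\rho_F$ of $\Omega[F]\otimes X$. All the $\rho_F$ have the same image in $\Omega[S]\otimes X$.

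By (F2), such a face $F$ contains $g$ or $m$. If it contains both, it is $S$ or $S/e$. Hence those lying in $\Lambda^e[S]$ form two classes, containing $\{r,l,g\}$ and $\{r,l,m\}$ respectively, with no inclusions between members of different classes. Now $U$ is the colimit of the $\Omega[F]\otimes X$ over the faces $F$ in $\Lambda^e[S]$, and a dendrex with $S$-colours $r$ and $l$ can only be represented over faces containing both. So $\rho_{\{r,l,g\}}$ and $\rho_{\{r,l,m\}}$ remain distinct in $U$.
\end{proof}

\begin{prop}
Let $S$ be the tree with two edges $r<e$ and a stump on $e$. There is an open normal dendroidal set $X$ for which $h$ has no filler.
\end{prop}

\begin{proof}
Let $T$ be the open tree with root $y$, a root vertex with inputs $x_1,x_2,z$, and one further edge $z'>z$. Consider its faces $G=\{y,x_1,x_2,z\}$ and $G'=\{y,x_1,x_2,z'\}$. Let $X$ be the quotient of $\Omega[T]$ which identifies $G$ with $G'$ along the isomorphism exchanging $x_1$ and $x_2$ and sending $z$ to $z'$. Then $X$ is open and $X_{C_2}=\emptyset$. Its non-degenerate dendrices have shape $\eta$, $C_1$, $C_3$ or $T$. The first two shapes have no non-trivial automorphisms, and in each of the last two the non-degenerate dendrices form one free orbit. So $X$ is normal.

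Since $S$ has no leaves, $((r,x_1),(r,x_2);(r,y))$ is a tiling in both $S\times G$ and $S\times G'$. Its image $\rho\in(\Omega[S]\otimes X)_{C_2}$ is therefore fixed by the transposition. If $\varphi$ is a filler, $\varphi(\rho)$ is fixed as well, so it lies in $U$; and its root has $S$-colour $r$. But $\Lambda^e[S]$ is the union of the stump on $e$ and the linear tree $L=\{r<e\}$. So $\varphi(\rho)$ comes from $\Omega[L]\otimes X$, which maps to $\Omega[\eta]\otimes X=X$. This contradicts $X_{C_2}=\emptyset$.
\end{proof}

\end{document}
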